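\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\centerline{\large\bf AN ELEMENTARY PROOF OF THE CONVERGENCE}
\centerline{\large\bf CRITERION FOR ERGODIC MEANS}
\centerline{\large\bf OF ORDINARY AND TAME SEMICASCADES}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.} We give a short self-contained proof of Romanov's
theorems on the weak$^{*}$ convergence of generalized ergodic means for
ordinary and tame semicascades on a metrizable compact set. For such a system,
all ergodic nets converge if and only if all ergodic sequences converge, and
this happens if and only if each trajectory closure contains only one minimal
set. The supports of ergodic measures are minimal, and in the ordinary case a
convergent ergodic sequence can be extracted from any ergodic net.

The convergence criterion is derived from the mean ergodic theorem and one
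inclusion--exclusion inequality. We use neither the Rosenthal and
Bourgain--Fremlin--Talagrand theorems nor the algebraic theory of enveloping
semigroups. The unique ergodicity of minimal tame systems is proved along the
way.

\textit{Keywords}: ergodic net, ordinary semicascade, tame dynamical system,
independent sequence, unique ergodicity.

\textit{2020 Mathematics Subject Classification.} Primary 37A30; Secondary
37B05, 47A35.}

\bigskip

\centerline{\bf Introduction}

\bigskip

This paper is concerned with the question of when all averaging methods along
the trajectories of a compact dynamical system converge. Let $\varphi$ be a
continuous, possibly noninvertible, self-map of a metrizable compact set
$\Omega$. Put $X=C(\Omega)$, $Ux=x\circ\varphi$, and $V=U^{*}$, and write
$(x,\mu)=\int x\,d\mu$ for $x\in X$ and $\mu\in X^{*}$. Convergence of operators
on $X^{*}$ always refers to the weak$^{*}$ operator topology: $T_{\alpha}\to T$
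means that $(x,T_{\alpha}\mu)\to(x,T\mu)$ for all $x$ and $\mu$. A net
$T_{\alpha}$ of convex combinations of the powers $V^{n}$, $n\ge0$, is called
\textit{ergodic} if $T_{\alpha}(I-V)\to0$. The basic example is provided by the
Ces\`aro means
\[U_{n}=\frac1n\,(I+U+\dots+U^{n-1}),\qquad V_{n}=U_{n}^{*}.\]

The semicascade $(\Omega,\varphi)$ is \textit{ordinary} [1] if its Ellis
semigroup is metrizable. It is \textit{tame} [1, 2] if, for $x\in X$, no
subsequence of $U^{n}x$ is equivalent to the standard basis of $\ell^{1}$. The
main results of Romanov's paper [1, Theorems 3.1, 3.5, and 3.6] are contained in
the following two assertions.

(i) If $(\Omega,\varphi)$ is ordinary, then every ergodic net $T_{\alpha}$
contains a convergent ergodic sequence $T_{\alpha(k)}$.

(ii) If $(\Omega,\varphi)$ is ordinary or tame, then the support of every
ergodic measure is a minimal set. Moreover, the convergence of all ergodic nets,
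the convergence of all ergodic sequences, and the uniqueness of a minimal set in
each trajectory closure are equivalent.

The argument in [1] involves two operator enveloping semigroups, their Choquet
representations, and the results of [3]. It also takes as known the unique
ergodicity of minimal tame systems, due to Huang [4] and Kerr and Li [5]. In the
tame case it gives the convergence of ergodic sequences and the minimality of
supports, assuming that each trajectory closure contains a single minimal set.
The full equivalence in (ii) for tame systems was obtained later by Kreidler [6,
Theorem 5.10] and Romanov [7, Theorem 3.4]. Their proofs, the shortest that we
know of, also yield the unique ergodicity of minimal tame systems. However, they
rest on the Bourgain--Fremlin--Talagrand theory [8], which is needed to pass
from the family $\{U^{n}x\}$ to its convex hull and then from nets to sequences.
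The same theory extends (i) to tame systems [7, Theorem 3.3]; that extension is
not treated here. Recently, Hoffmann and Krupi\'nski [9, Sec.~4] proved for
arbitrary tame group actions that ergodic measures have minimal, uniquely
ergodic supports. Their proof of unique ergodicity uses Glasner's structure
theorem [10] and the regularity theorem of Fuhrmann, Glasner, J\"ager, and
Oertel [11].

Thus, our contribution is the proof rather than the statements. Its idea is as
follows. If the support of an ergodic measure carried a second invariant
measure, then every open piece of this support would be stretched across two
fixed sets $B_{0}$ and $B_{1}$, with disjoint closures, for a positive
proportion of time. By inclusion--exclusion, any finite number of suitably
chosen pieces can then be stretched \textit{simultaneously}. This produces an
infinite sequence of times at which the visits to $B_{0}$ and $B_{1}$ can be
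prescribed at will, contrary to the definition of a tame system. The rest of
(ii) follows from Lebesgue's dominated convergence theorem.

Independent sequences go back to Rosenthal [12] and were used systematically in
dynamics in [5]. The closest precursor of our key Lemma 2.1 known to us is the
construction in [11, Sec.~3]. There, too, an intersection is kept of positive
measure while the number of sets doubles, but this is achieved by small
translations and Haar measure estimates on a group. We replace these estimates
by taking an infimum, so that no group structure or equicontinuous factor is
needed.

Section 1 lists the textbook facts that we use and extracts from the definitions
the only property of tame systems needed in the sequel. Section 2 deals with
supports of ergodic measures. The convergence theorems are proved in Sec.~3.

\bigskip

\centerline{\bf 1. Preliminaries}

\bigskip

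We call a set $\Theta\subset\Omega$ a \textit{subsystem} if it is nonempty and
closed and $\varphi\Theta\subset\Theta$. Examples are the closure
$\overline{o}(\omega)$ of the trajectory $\{\varphi^{n}\omega,\ n\ge0\}$ and the
support of an invariant measure. Every subsystem contains a minimal one, and
distinct minimal sets are disjoint. Invariant and ergodic measures are
understood to be Borel probability measures. We write $\delta(\omega)$ for a
Dirac measure and $1_{e}$ for the indicator function of a set $e$, and we apply
$U$ to bounded Borel functions as well.

Only two facts of ergodic theory will be used; see [13, Chaps.~1 and~6].

\smallskip

(F1) \textit{The Krylov--Bogolyubov theorem.} Let $\Theta$ be a subsystem,
$\omega_{k}\in\Theta$, and $n_{k}\to\infty$. Then the sequence
$V_{n_{k}}\delta(\omega_{k})$ has $w^{*}$-cluster points, and they are invariant
measures concentrated on $\Theta$. The set of all invariant measures on $\Theta$
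is the $w^{*}$-closed convex hull of the ergodic ones.

\smallskip

(F2) \textit{The mean ergodic theorem.} If $\mu$ is ergodic and $e$ is a Borel
set, then $U_{n}1_{e}\to\mu(e)$ in $L^{1}(\mu)$.

\smallskip

The Ellis semigroup $E=E(\Omega,\varphi)$ is the closure of $\{\varphi^{n},\
n\ge0\}$ in the compact space $\Omega^{\Omega}$ with the topology of pointwise
convergence. Its multiplication plays no role below.

DEFINITION 1.1 ([1, Definitions 2.1 and 2.3]). A semicascade is
\textit{ordinary} if $E$ is metrizable. It is \textit{tame} if
\[\inf_{a}\Bigl\|\sum_{k}a_{k}U^{n(k)}x\Bigr\|=0 \eqno(1.1)\]
for every $x\in X$ and every sequence $1\le n(1)<n(2)<\dots$, where $a$ ranges
over finite real sequences with $\sum_{k}|a_{k}|=1$.

DEFINITION 1.2. A sequence $1\le n(1)<n(2)<\dots$ is \textit{independent} for a
pair of sets $B_{0},B_{1}\subset\Omega$ if
\[\bigcap_{k=1}^{r}\varphi^{-n(k)}B_{\sigma(k)}\ne\emptyset
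\quad\mbox{for all }r\ge1\mbox{ and }\sigma\in\{0,1\}^{r}.\]

The next lemma is the easy half of a well-known characterization of tame systems
[5, Proposition 6.4].

LEMMA 1.3. \textit{If $(\Omega,\varphi)$ is ordinary or tame, then no pair of
disjoint closed sets has an independent sequence.}

PROOF. Let $n(k)$ be independent for disjoint closed sets $B_{0}$ and $B_{1}$.
By compactness, for each $J\subset\mathbb{N}$ there is a point $\omega_{J}$ such
that $\varphi^{n(k)}\omega_{J}$ lies in $B_{1}$ for $k\in J$ and in $B_{0}$ for
$k\notin J$. Take $x\in X$ equal to $-1$ on $B_{0}$ and to $1$ on $B_{1}$. For
$J=\{k:a_{k}>0\}$, the function $\sum_{k}a_{k}U^{n(k)}x$ takes the value
$\sum_{k}|a_{k}|$ at $\omega_{J}$, and so (1.1) fails. Further, any subsequence
of $\varphi^{n(k)}$ diverges at $\omega_{J}$ if $J$ consists of every second
index of this subsequence. Hence the compact set $E$ is not sequentially compact
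and cannot be metrizable. The lemma is proved.

REMARK 1.4. The same argument covers the other descriptions of tame systems
given in [1], so their equivalence need not be invoked. Since $E$ is compact but
not sequentially compact, it is not a Fr\'echet--Urysohn space. The limit
$p_{\mathcal F}\in E$ of $\varphi^{n(k)}$ along an ultrafilter $\mathcal F$ on
$\mathbb{N}$ satisfies $p_{\mathcal F}\,\omega_{J}\in B_{1}$ exactly when
$J\in\mathcal F$. Therefore $E$ has $2^{\mathfrak c}$ elements, and they cannot
all be Borel maps.

\bigskip

\centerline{\bf 2. Supports of ergodic measures}

\bigskip

Fix a subsystem $\Theta$ and open sets $B_{0},B_{1}\subset\Omega$. A
\textit{cell} is a nonempty relatively open subset of $\Theta$. For a cell $O$,
put
\[H_{j}(O)=\{n\ge0:\ O\cap\varphi^{-n}B_{j}\ne\emptyset\},\qquad
S(O)=H_{0}(O)\cap H_{1}(O).\]
The set $S(O)$ can only decrease when $O$ does. By a \textit{density} we mean a
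finitely additive probability measure that is defined on all subsets of
$\{0,1,2,\dots\}$ and vanishes on finite sets.

LEMMA 2.1. \textit{If $\inf_{O}d(S(O))>0$ for some density $d$, the infimum
being taken over all cells, then the pair $B_{0},B_{1}$ has an independent
sequence.}

PROOF. A \textit{shrinking} of a finite family of cells $\mathcal O=(O_{i})$ is
a family of cells $\mathcal O'=(O_{i}')$ with $O_{i}'\subset O_{i}$ for all $i$.
Set
\[S(\mathcal O)=\bigcap_{i}S(O_{i}),\qquad
c(\mathcal O)=\inf_{\mathcal O'}\,d(S(\mathcal O')),\]
where $\mathcal O'$ runs over the shrinkings of $\mathcal O$.

Suppose that $c=c(\mathcal O)>0$, and choose a shrinking $\mathcal O'$ with
$d(S(\mathcal O'))<2c$. The set $S(\mathcal O')$ has density at least $c$ and
hence is infinite. For any $n$ in this set, the sets
\[O_{ij}=O_{i}'\cap\varphi^{-n}B_{j},\qquad j=0,1,\]
are cells. We claim that the doubled family $(O_{ij})$ again has a positive
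value of $c(\cdot)$.

Indeed, let $(O_{ij}'')$ be a shrinking of the doubled family. For each fixed
$j$, the family $(O_{ij}'')_{i}$ is a shrinking of $\mathcal O'$ and hence of
$\mathcal O$. Thus, both sets $S_{j}=\bigcap_{i}S(O_{ij}'')$ lie in $S(\mathcal
O')$ and have density at least $c$. It follows that
\[d(S_{0}\cap S_{1})\ge 2c-d(S(\mathcal O'))>0.\]
This bound does not depend on $(O_{ij}'')$, which proves the claim.

By assumption, $c(\cdot)$ is positive for the family consisting of the single
cell $\Theta$. Starting from this family, repeat the doubling with times $1\le
n(1)<n(2)<\dots$ After $r$ steps we have cells
$O_{\sigma}\subset\bigcap_{k\le r}\varphi^{-n(k)}B_{\sigma(k)}$ for all
$\sigma\in\{0,1\}^{r}$. So the sequence $n(k)$ is independent, and the lemma is
proved.

THEOREM 2.2. \textit{Let $(\Omega,\varphi)$ be ordinary or tame, and let
$\Theta$ be the support of an ergodic measure $\mu$. Then $\mu$ is the only
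invariant measure concentrated on $\Theta$, and $\Theta$ is a minimal set.}

PROOF. Assume that $\nu\ne\mu$ is an invariant measure on $\Theta$. Then
$\mu(\Omega\setminus e)+\nu(e)>1$ for some Borel set $e$. Approximating
$\Omega\setminus e$ and $e$ from inside by closed sets and passing to small
neighborhoods of these, we obtain open sets $B_{0}$ and $B_{1}$ with disjoint
closures such that $\mu(B_{0})+\nu(B_{1})>1$. We shall find a density $d$ with
\[d(H_{0}(O))\ge\mu(B_{0}),\qquad d(H_{1}(O))\ge\nu(B_{1}) \eqno(2.1)\]
for all cells $O\subset\Theta$.

Every cell has positive $\mu$-measure and so, by (F2), is visited by
$\mu$-almost every trajectory. As $\Theta$ has a countable base, some point
$\xi\in\Theta$ has a trajectory dense in $\Theta$. Let $r\ge1$. Since $\int
U_{r}1_{B_{1}}\,d\nu=\nu(B_{1})$, we have $U_{r}1_{B_{1}}\ge\nu(B_{1})$ at some
point of $\Theta$. The set $B_{1}$ is open, so this inequality persists in a
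neighborhood of that point and therefore holds at some point
$\varphi^{m(r)}\xi$. In terms of the interval
$\Delta_{r}=\{m(r),\dots,m(r)+r-1\}$, this reads
\[\#\{n\in\Delta_{r}:\ \varphi^{n}\xi\in B_{1}\}\ge r\,\nu(B_{1}). \eqno(2.2)\]
Fix a free ultrafilter $\mathcal F$ on $\mathbb{N}$ and define a density by
\[d(S)=\lim_{r\to\mathcal F}\frac{\#(S\cap\Delta_{r})}{r}.\]

A cell $O$ contains some point $\varphi^{k}\xi$, and then
$H_{1}(O)\supset\{n:\varphi^{n+k}\xi\in B_{1}\}$. By (2.2), the latter set has
at least $r\nu(B_{1})-k$ elements in $\Delta_{r}$. This gives the second
inequality in (2.1). To obtain the first, consider the functions
\[g_{r}=\frac1r\sum_{n\in\Delta_{r}}1_{B_{0}}\circ\varphi^{n}
=(U_{r}1_{B_{0}})\circ\varphi^{m(r)}.\]
By (F2) and the invariance of $\mu$, they tend to $\mu(B_{0})$ in $L^{1}(\mu)$.
At every point of $O$ we have $g_{r}\le\#(H_{0}(O)\cap\Delta_{r})/r$, whence
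\[\frac{\#(H_{0}(O)\cap\Delta_{r})}{r}\ \ge\
\frac{1}{\mu(O)}\int_{O}g_{r}\,d\mu\ \longrightarrow\ \mu(B_{0}).\]

Thus (2.1) holds, and $d(S(O))\ge\mu(B_{0})+\nu(B_{1})-1>0$ for all cells $O$.
By Lemma 2.1, the sets $B_{0}$ and $B_{1}$, and hence their closures, have an
independent sequence. This contradicts Lemma 1.3.

Finally, by (F1), any subsystem of $\Theta$ carries an invariant measure. This
measure must be $\mu$, so the subsystem is all of $\Theta$. The theorem is
proved.

COROLLARY 2.3. \textit{If a subsystem of an ordinary or tame semicascade
contains only one minimal set, then it carries exactly one invariant measure.}

PROOF. By Theorem 2.2, all ergodic measures on the subsystem have this minimal
set as their support, and therefore they coincide. It remains to apply (F1).

\bigskip

\centerline{\bf 3. Convergence of ergodic means}

\bigskip

The first assertion of this section holds for arbitrary semicascades. Its
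version for sequences is known [3, Theorem 3.2]. The proof combines Oxtoby's
uniform convergence argument [14] with Eberlein's classical way of comparing two
averaging methods [15].

LEMMA 3.1. \textit{Suppose that each set $\overline{o}(\omega)$ carries exactly
one invariant measure $\mu_{\omega}$. Then every ergodic net converges to the
operator $Q$ given by}
\[(x,Q\mu)=\int_{\Omega}\overline{x}\,d\mu,\qquad
\overline{x}(\omega)=(x,\mu_{\omega}).\]

PROOF. Fix $x\in X$ and put
\[s_{n}(\omega)=\sup_{m\ge0}\,
\bigl|(U_{n}x)(\varphi^{m}\omega)-\overline{x}(\omega)\bigr|\le2\|x\|.\]
Then $s_{n}(\omega)\to0$ for every $\omega$. Otherwise, some sequence
$V_{n_{k}}\delta(\varphi^{m_{k}}\omega)$ with $n_{k}\to\infty$ would have a
cluster point other than $\mu_{\omega}$, contrary to (F1). In particular,
$\overline{x}=\lim U_{n}x$ is a Borel function, and so are the $s_{n}$. The map
$x\mapsto\overline{x}$ is a linear contraction in the supremum norm, so $Q$ is a
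well-defined bounded operator.

Let $T_{\alpha}=R_{\alpha}^{*}$ be an ergodic net, and let $\mu\in X^{*}$. Since
$R_{\alpha}$ is a convex combination of powers of $U$, we have
\[|R_{\alpha}U_{n}x-\overline{x}|\le s_{n}\quad\mbox{on }\Omega
\mbox{ for all }\alpha\mbox{ and }n.\]
The polynomial $1-(1+t+\dots+t^{n-1})/n$ is divisible by $1-t$, so
$x-U_{n}x=(I-U)y_{n}$ for some $y_{n}\in X$. Hence, for fixed $n$,
\[(R_{\alpha}x-R_{\alpha}U_{n}x,\mu)=(y_{n},T_{\alpha}(I-V)\mu)\to0.\]
Consequently,
\[\limsup_{\alpha}\,\bigl|(x,T_{\alpha}\mu)-(x,Q\mu)\bigr|
\le\int_{\Omega}s_{n}\,d|\mu|.\]
The right-hand side tends to zero as $n\to\infty$ by dominated convergence, and
the lemma is proved.

Together with Theorem 2.2, the following theorem gives assertion (ii) of the
Introduction.

THEOREM 3.2. \textit{For an ordinary or tame semicascade $(\Omega,\varphi)$, the
following conditions are equivalent}:

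(a) \textit{Each set $\overline{o}(\omega)$, $\omega\in\Omega$, contains only
one minimal set.}

(b) \textit{All ergodic nets converge.}

(c) \textit{All ergodic sequences converge.}

PROOF. The implication (a) $\Rightarrow$ (b) follows from Corollary 2.3 and
Lemma 3.1, and (b) $\Rightarrow$ (c) is trivial. Suppose that (a) fails, so that
some $\overline{o}(\omega)$ contains distinct minimal sets $M_{0}$ and $M_{1}$.
Take a real function $x\in X$ equal to $j$ on $M_{j}$, $j=0,1$. The continuous
function $U_{n}x$ also equals $j$ on $M_{j}$, and the trajectory of $\omega$
comes arbitrarily close to both sets. We can therefore choose $m(n)\ge0$ so that
$(U_{n}x)(\varphi^{m(n)}\omega)$ is less than $1/3$ for even $n$ and greater
than $2/3$ for odd $n$. The sequence $T_{n}=V^{m(n)}V_{n}$ is ergodic, because
$\|T_{n}(I-V)\|\le2/n$. But the numbers
$(x,T_{n}\delta(\omega))=(U_{n}x)(\varphi^{m(n)}\omega)$ have no limit. Thus (c)
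fails, and the theorem is proved.

We turn to assertion (i). As in [1], the indices $\alpha(k)$ increase but are
not required to be cofinal in the index set. The idea of using the metrizability
of the space of measures on $E$ is also taken from [1]; we apply it directly,
without introducing operator semigroups.

THEOREM 3.3. \textit{Let $(\Omega,\varphi)$ be ordinary, and let $T_{\alpha}$ be
an ergodic net. Then there are indices $\alpha(1)\le\alpha(2)\le\dots$ such that
the sequence $T_{\alpha(k)}$ is ergodic and convergent. They can be taken
strictly increasing unless the index set has a greatest element.}

PROOF. Since $E$ is metrizable, every $p\in E$ is the pointwise limit of a
sequence of iterates of $\varphi$. So $x\circ p$ is a Borel function for $x\in
X$, and we can set
\[h_{x,\mu}(p)=\int_{\Omega}x\circ p\,d\mu,\qquad\mu\in X^{*}.\]
By dominated convergence, $h_{x,\mu}$ is sequentially continuous, and hence
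continuous, on $E$. Write $T_{\alpha}=\sum_{n}t_{\alpha,n}V^{n}$ as a convex
combination, and let
$\lambda_{\alpha}=\sum_{n}t_{\alpha,n}\delta(\varphi^{n})$ be the corresponding
probability measure on $E$. Then
\[(x,T_{\alpha}\mu)=\int_{E}h_{x,\mu}\,d\lambda_{\alpha}. \eqno(3.1)\]

The probability measures on $E$ form a compact metrizable space in the
$w^{*}$-topology. Let $\lambda$ be a cluster point of the net
$\lambda_{\alpha}$. Choose inductively $\alpha(k)$ beyond the preceding index
(strictly, if there is no greatest index) so that $\lambda_{\alpha(k)}$ is
within distance $1/k$ of $\lambda$. By (3.1), the sequence $T_{\alpha(k)}$
converges to the operator $Q$ defined by the bounded bilinear form
$(x,Q\mu)=\int_{E}h_{x,\mu}\,d\lambda$. Again by (3.1), the number
$(x,Q(I-V)\mu)$ is a cluster value of the net $(x,T_{\alpha}(I-V)\mu)$, which
tends to zero. Hence $T_{\alpha(k)}(I-V)\to Q(I-V)=0$, so the sequence is
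ergodic. The theorem is proved.

\bigskip

\centerline{\bf References}

\bigskip

\noindent [1] A. V. Romanov, ``Ergodic properties of discrete dynamical systems
and enveloping semigroups''. \textit{Ergodic Theory Dynam. Systems},
\textbf{36}:1 (2016), 198--214. Statement numbers refer to the 2013 preprint
arXiv:1309.6283.

\noindent [2] A. K\"ohler, ``Enveloping semigroups for flows''. \textit{Proc.
Roy. Irish Acad., Sect. A}, \textbf{95}:2 (1995), 179--191.

\noindent [3] A. V. Romanov, ``Weak$^{*}$ convergence of operator means''.
\textit{Izv. Math.}, \textbf{75}:6 (2011), 1165--1183.

\noindent [4] W. Huang, ``Tame systems and scrambled pairs under an abelian
group action''. \textit{Ergodic Theory Dynam. Systems}, \textbf{26}:5 (2006),
1549--1567.

\noindent [5] D. Kerr, H. Li, ``Independence in topological and
$C^{*}$-dynamics''. \textit{Math. Ann.}, \textbf{338}:4 (2007), 869--926.

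\noindent [6] H. Kreidler, ``Compact operator semigroups applied to dynamical
systems''. \textit{Semigroup Forum}, \textbf{97} (2018), 523--547;
arXiv:1703.05014.

\noindent [7] A. V. Romanov, ``Ergodic properties of tame dynamical systems''.
\textit{Math. Notes}, \textbf{106} (2019), 286--295; arXiv:1806.09132.

\noindent [8] J. Bourgain, D. H. Fremlin, M. Talagrand, ``Pointwise compact sets
of Baire-measurable functions''. \textit{Amer. J. Math.}, \textbf{100}:4 (1978),
845--886.

\noindent [9] D. M. Hoffmann, K. Krupi\'nski, ``Haar decompression and
amenability of Ellis flows''. Preprint, 2026, arXiv:2607.24381.

\noindent [10] E. Glasner, ``The structure of tame minimal dynamical systems for
general groups''. \textit{Invent. Math.}, \textbf{211}:1 (2018), 213--244.

\noindent [11] G. Fuhrmann, E. Glasner, T. J\"ager, C. Oertel, ``Irregular model
sets and tame dynamics''. \textit{Trans. Amer. Math. Soc.}, \textbf{374} (2021),
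3703--3734; arXiv:1811.06283.

\noindent [12] H. P. Rosenthal, ``A characterization of Banach spaces containing
$\ell^{1}$''. \textit{Proc. Nat. Acad. Sci. USA}, \textbf{71} (1974),
2411--2413.

\noindent [13] P. Walters, \textit{An Introduction to Ergodic Theory.} Springer,
New York, 1982.

\noindent [14] J. C. Oxtoby, ``Ergodic sets''. \textit{Bull. Amer. Math. Soc.},
\textbf{58}:2 (1952), 116--136.

\noindent [15] W. F. Eberlein, ``Abstract ergodic theorems and weak almost
periodic functions''. \textit{Trans. Amer. Math. Soc.}, \textbf{67} (1949),
217--240.

\end{document}
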